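# THE LEAST DIMENSION OF A RICCI-FLAT SPACE DEFINED BY THE KP EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Einstein metrics whose coefficients depend on a solution of the Kadomtsev–Petviashvili equation and on finitely many of its derivatives are studied. In dimension at most four, and in Lorentzian signature of any dimension, this dependence is removable by a change of coordinates near generic points. For metrics that are polynomial in the additional coordinates together with their inverses, the least dimension with a non-removable dependence is exactly six. Dryuma's metrizability question for four-dimensional Ricci-flat connections is answered in the negative.

## 1. The Ricci-flat 6-dim metrics

Dryuma [1] attached to the KP equation a four-dimensional Ricci-flat connection and its eight-dimensional Riemann extension, and asked whether the connection comes from a metric. In [2] he lowered the dimension of the metric to six and recorded the metrizability question as open. Here we determine how far the dimension can be lowered and answer that question.

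We write the KP equation as
$$u_{xxxx}+3\sigma u_{yy}+u_{xt}+6(uu_x)_x=0,\qquad \sigma=\pm1. \tag{1}$$
The equation of [1] is the case $\sigma=1$, with its $t$ and $-z/4$ renamed $x$ and $t$.

Let $X=(x,y,t,s)$ be coordinates on $\mathbb R^n$, where $s\in\mathbb R^{n-3}$ are the additional coordinates. Consider metrics
$$g[u]=G_{ab}(x,y,t,s,u,\partial u,\dots,\partial^m u)\,dX^adX^b .$$
Here $m$ is arbitrary, and $G$ is smooth and nondegenerate on an open set of its arguments. We call $g[u]$ a *KP family* if $\mathrm{Ric}=\Lambda g$, with a fixed constant $\Lambda$, for every local solution $u=u(x,y,t)$ of (1).

A family is *polynomial* if $G$ and $G^{-1}$ are polynomials in $s$ with smooth coefficients. Riemann extensions [3] always have this form in their additional coordinates.

Any Einstein metric, rewritten in coordinates that depend on $u$, gives a KP family. Such examples must be set aside. We call a family *trivial* if, for every smooth path $u_\varepsilon$ of solutions, there is a dense set of points $(\varepsilon_0,X_0)$ near which
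$$\varphi_\varepsilon^*\,g[u_\varepsilon]=g[u_{\varepsilon_0}]$$
for a smooth path of local diffeomorphisms with $\varphi_{\varepsilon_0}=\mathrm{id}$.

**Proposition 1.**

*(a) If a KP family is nontrivial, then for some solution, on some open set,*
$$g^{yy}=g^{yt}=g^{tt}=g^{xy}=g^{xt}=0. \tag{2}$$
*Consequently $n\ge5$, and the metric has at least two positive and two negative directions. Every KP family of dimension at most four, or of Riemannian or Lorentzian signature, is trivial.*

*(b) The least dimension of a nontrivial polynomial KP family is six. It is attained by Ricci-flat metrics of signature $(3,3)$.*

Part (a) is proved in Section 2 and the lower bound in (b) in Section 3. For the upper bound we use a simpler variant of the metric of [2], for which nontriviality can be proved. Put
$$F=(F^1,F^2)=(u_t+6uu_x+u_{xxx},\ 3\sigma u_y).$$
Take the connection on $\mathbb R^3$ whose only nonzero coefficients are $\Gamma^x_{tt}=F^1$ and $\Gamma^y_{tt}=F^2$. Its Riemann extension is
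$$g[u]=2\,dx\,dp+2\,dy\,dq+2\,dt\,dr+H\,dt^2,\qquad H=-2(pF^1+qF^2). \tag{3}$$

**Proposition 2.** *The metric (3) is Ricci-flat if and only if $u$ solves (1), and this family is nontrivial.*

*Suppose further that, at some point, $u_{xy}u_{yy}\ne u_yu_{xyy}$ and $\partial_a^2F\neq0$ for every nonzero direction $a$ in the plane of $z=(x,y)$. Then near this point $F$ determines $u$, and the isometry class of (3) determines $F$ up to the changes*
$$\tilde t=\alpha t+\beta,\qquad \tilde z=Bz+c(t),\qquad \alpha^2\tilde F=BF-c'',$$
*with constant $\alpha,\beta,B$.*

*Proof.* The metric is a pp-wave [4]. With $w=(x,y,p,q)$, the forms $dt$ and $dt\wedge dw^i$ are parallel, and
$$R=-\tfrac12\,\partial_i\partial_jH\,(dt\wedge dw^i)\otimes(dt\wedge dw^j),\qquad \mathrm{Ric}=2(F^1_x+F^2_y)\,dt^2 .$$
The expression $F^1_x+F^2_y$ is the left side of (1).

Take the solutions $u_\varepsilon=y\,t^{1+\varepsilon}/(1+\varepsilon)$ with $t,\varepsilon>0$. Their curvature is $t^\varepsilon$ times a nonzero parallel tensor. Hence $\nabla R=\omega\otimes R$ with $\omega=\varepsilon\,dt/t$, and $\nabla\omega=-\varepsilon^{-1}\omega\otimes\omega$. Thus $\varepsilon$ is an isometry invariant, and the family is nontrivial.

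Now assume the further hypotheses, and consider a local isometry from $g[u]$ to $g[\tilde u]$. The Hessian of $H$ in $w$ has rank at least two on a dense set. There $dt$ is, up to scale, the only common factor of the two-forms in the image of $R$. Since $dt$ is parallel, $\tilde t=\alpha t+\beta$.

The hypersurfaces $t=\mathrm{const}$, taken modulo $\partial_r$, carry the flat metric $2\,dx\,dp+2\,dy\,dq$. So $\tilde w$ is affine in $w$ for each $t$. Comparing curvatures shows that $H$ is affine along the preimages of $\partial_{\tilde p}$ and $\partial_{\tilde q}$. The second derivative of $H$ along a vector $(a,\pi)\in\mathbb R^2\times\mathbb R^2$ is
$$-2\big((p,q)\cdot\partial_a^2F+2\pi\cdot\partial_aF\big),$$
which vanishes identically only if $a=0$. Hence $\tilde z=B(t)z+c(t)$. Geodesics project to solutions of $z''=-F$, which forces $B'=0$ and $\alpha^2\tilde F=BF-c''$.

Finally, let $F[u+v]=F[u]$. Then $v_y=0$, and differentiating the first component in $y$ gives $(u_yv)_x=0$. Differentiating again gives $(u_{yy}v)_x=0$. These two linear equations for $(v,v_x)$ have nonzero determinant, so $v=0$. ∎

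**Remark 1.** The obstruction in Proposition 1 comes from the dispersive term. For the dispersionless KP equation, Dunajski, Mason and Tod [5] constructed four-dimensional hyper-Kähler metrics that form a polynomial family in the above sense. The difficulty of fitting the full KP equation into the self-duality equations is discussed in [6]. We make no assumption of self-duality or symmetry.

**Remark 2.** The lower bounds hold, with the same proofs, when $6(uu_x)_x$ is replaced by any polynomial in $u,u_x,u_{xx}$. They therefore also cover metrics expressed through the potential of $u$ or through the logarithm of the tau function. We do not decide whether a nontrivial five-dimensional family exists outside the polynomial class. Without the polynomial hypothesis, the least dimension is shown only to be five or six.

**Remark 3.** We use the high-frequency expansions of Isaacson [7] and Choquet-Bruhat [8], with a two-scale phase fitted to (1). Lemma 4 is an inhomogeneous form of Nomizu's argument for Killing fields [9]. The commutator calculation in Section 3 is modelled on the treatment of totally null surfaces by Plebański and Robinson [10].

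## 2. Four-dimensional and Lorentzian metrics

Fix a solution $u$ and put $g=g[u]$. The linearization of (1) is
$$L=\partial_x^4+3\sigma\partial_y^2+\partial_x\partial_t+b_2\partial_x^2+b_1\partial_x+b_0,$$
where the $b_i$ are functions of $x,y,t$. Every differential operator in $\partial_x,\partial_y,\partial_t$ can be written as $CL+P_0$, with a remainder $P_0$ of degree at most three in $\partial_x$.

**Lemma 1.** *If a smooth function of $s$ and of a finite jet of $u$ vanishes on all solutions of (1), then its linearization along a solution has the form $CL$.*

*Proof.* Equation (1) expresses all derivatives of $u$ through the *free* ones, which contain $\partial_x$ at most three times. By the Cauchy–Kovalevskaya theorem, any finite set of free derivatives can be prescribed at a point. Differentiating with respect to these values shows that the linearization annihilates the jets of all formal solutions of $Lv=0$. The free derivatives of such a $v$ are arbitrary, so the remainder is zero. ∎

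Let $Av$ be the variation of $g[u]$ caused by a variation $v$ of $u$. Let $E$ be the linearization of $\mathrm{Ric}-\Lambda g$. Lemma 1 gives $EA=CL$.

Choose complex constants $\kappa,\eta,\tau$ with $\eta\neq0$ and $\kappa^4+3\sigma\eta^2=0$. Put
$$\Phi=\lambda^2(\eta y+\tau t)+\lambda\kappa x,\qquad k=\eta\,dy+\tau\,dt .$$
Then
$$e^{-\Phi}Le^{\Phi}=\lambda^3(4\kappa^3\partial_x+\kappa\tau)+O(\lambda^2).$$
Successive integrations in $x$ give a formal solution of $Lv=0$,
$$v_\lambda=e^\Phi(a_0+\lambda^{-1}a_1+\cdots),\qquad a_0=e^{-\tau x/(4\kappa^2)} .$$
Hence $Av_\lambda$ is a formal solution of $Eh=0$. All series in $\lambda^{-1}$ below are formal.

We call a series *pure gauge* if, for every $M$, it equals a finite sum of terms $\lambda^j\mathcal L_{e^\Phi\xi}\,g$ up to $e^\Phi O(\lambda^{-M})$. Vectors and covectors are identified by $g$.

**Lemma 2.** *Let $h=e^\Phi(\lambda^dh_0+\lambda^{d-1}h_1+\cdots)$ solve $Eh=0$ on an open set.*

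*(i) If $\langle k,k\rangle$ is nowhere zero, then $h$ is pure gauge.*

*(ii) If $\langle k,k\rangle\equiv0$ and $\langle k,dx\rangle$ is nowhere zero, then $h$ is pure gauge.*

*(iii) If both vanish identically, then*
$$\big(2\nabla_kh_0+(\operatorname{div}k+\kappa^2g^{xx})\,h_0\big)\big|_{\ker k}=0. \tag{4}$$

*Proof.* With $\beta_b=\nabla^ch_{cb}-\frac12\nabla_b\operatorname{tr}h$, we have
$$2(Eh)_{ab}=-\Box h_{ab}+\nabla_a\beta_b+\nabla_b\beta_a+(\text{terms of order zero in }h).$$
Suppose that $\Box h=e^\Phi\lambda^{d+j}(Q+O(\lambda^{-1}))$ with $j\ge1$. The map $B\mapsto k\otimes B+B\otimes k$ is injective. So the coefficients of $\beta$ above the order $\lambda^{d+j-2}$ vanish one after another, and then $Q=k\otimes B+B\otimes k$ for some $B$. In particular, $Q$ vanishes on $\ker k$.

For a tensor $S$ independent of $\lambda$,
$$e^{-\Phi}\Box(e^\Phi S)=\lambda^4\langle k,k\rangle S+2\lambda^3\kappa\langle k,dx\rangle S+\lambda^2\big(2\nabla_k+\operatorname{div}k+\kappa^2g^{xx}\big)S+O(\lambda).$$
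In case (iii) this gives (4). In cases (i) and (ii) it shows that $h_0$ vanishes on $\ker k$. With $e=\eta^{-1}\partial_y$ we then have
$$h_0=k\otimes\xi+\xi\otimes k,\qquad \xi=h_0(e,\cdot)-\tfrac12h_0(e,e)\,k. \tag{5}$$
Lie derivatives of an Einstein metric solve $Eh=0$. Therefore $h-\lambda^{d-2}\mathcal L_{e^\Phi\xi}\,g$ is a formal solution starting at order $\lambda^{d-1}$, and the argument can be repeated. ∎

The next two lemmas pass from formal series to actual solutions. In them $\gamma$ is either a metric or a torsion-free connection. The operator $A$ and the term "pure gauge" refer to $\gamma$.

**Lemma 3.** *Suppose that $Av_\lambda$ is pure gauge near $X_0$ for all $(\eta,\tau)$ outside an algebraic curve and for all four roots $\kappa$. Then, for every solution of $Lv=0$ and every $l$, the $l$-jet of $Av$ at $X_0$ is the jet of a Lie derivative $\mathcal L_\xi\gamma$.*

*Proof.* Let $\ell$ be a linear functional on $l$-jets at $X_0$ that annihilates all Lie derivatives. It suffices to prove that $\ell(Av)=0$.

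The functional $\ell$ raises the order in $\lambda$ by at most $2l$. It therefore annihilates pure gauge series, and $\ell(Av_\lambda)=0$. Write $\ell(Av)=(CLv+P_0v)(X_0)$. Then $(P_0v_\lambda)(X_0)=0$.

Suppose that $P_0\ne0$ at $X_0$. Give $\partial_x,\partial_y,\partial_t$ the weights $1,2,2$, and let $\Pi(\kappa,\eta,\tau)\neq0$ be the symbol of the terms of highest weight in $P_0$. The leading coefficient of $(P_0v_\lambda)(X_0)$ is a nonzero multiple of $\Pi$. So, for generic $(\eta,\tau)$, the polynomial $\Pi$ vanishes at four distinct values of $\kappa$. Its degree in $\kappa$ is at most three, which is a contradiction. ∎

**Lemma 4.** *Let $\gamma_\varepsilon$ be a smooth path. Suppose that, at each point $(\varepsilon,X)$ of an open set $W$, every finite jet of $\partial_\varepsilon\gamma$ in $X$ is the jet of a Lie derivative of $\gamma_\varepsilon$. Then $\varphi_\varepsilon^*\gamma_\varepsilon=\gamma_{\varepsilon_0}$ near each point $(\varepsilon_0,X_0)$ of a dense subset of $W$.*

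*Proof.* Consider the equation $\mathcal L_\xi\gamma=\partial_\varepsilon\gamma$. For a connection, it expresses all second derivatives of $\xi$ as affine functions of $Z=(\xi,\partial\xi)$. For a metric, the same holds after one differentiation. So the equation is equivalent to a total system $\partial_aZ=B_aZ+c_a$, together with affine constraints on $Z$ in the metric case.

Put $D_a=\partial_a+(B_aZ+c_a)\cdot\partial_Z$. Let $\mathcal F$ consist of the constraints, the components of the commutators $[D_a,D_b]$, and all their iterated $D$-derivatives. These functions are affine in $Z$. By hypothesis, each finite subset of $\mathcal F$ has a common zero over each point of $W$. Since $Z$ has finitely many components, so does $\mathcal F$ itself.

In any open subset of $W$, choose a point where the linear parts of $\mathcal F$ have maximal rank. Choose members of $\mathcal F$ whose linear parts form a basis of their span at that point. Nearby, these members define a smooth affine subbundle. Every other member is constant on each of its fibres, and hence is zero there.

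The fields $D_a$ are thus tangent to this subbundle and commute on it. The Frobenius theorem gives a solution $\xi_\varepsilon$ that is smooth in $(\varepsilon,X)$. The flow of $-\xi_\varepsilon$ is the required $\varphi_\varepsilon$. ∎

*Proof of Proposition 1(a).* For a path $u_\varepsilon$, define three open sets of points $(\varepsilon,X)$:

- $W_1$, where $(g^{yy},g^{yt},g^{tt})\neq0$;
- $W_2$, where these three functions vanish identically nearby and $(g^{xy},g^{xt})\ne0$;
- $W_3$, where (2) holds identically nearby.

Their union is dense. Near a point of $W_1$ or $W_2$, case (i) or (ii) of Lemma 2 applies for all $(\eta,\tau)$ outside an algebraic curve. Apply Lemma 3 with $v=\partial_\varepsilon u_\varepsilon$, and then Lemma 4. The path is trivial over $W_1\cup W_2$. So a nontrivial family has $W_3\neq\emptyset$ for some path.

By (2), the covectors $dy,dt$ span a totally null plane. This gives the statement on the signature. The orthogonal complement of this plane has dimension $n-2$ and contains $dx,dy,dt$. Hence $n\ge5$. ∎

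## 3. Five-dimensional metrics

Let $n=5$ and let the family be polynomial. To finish the proof of Proposition 1(b), we show that every path is trivial over $W_3$ as well.

Fix $\varepsilon$. By polynomiality, (2) holds on whole fibres, that is, on the $s$-planes with $x,y,t$ fixed. Put
$$Y=\nabla y,\qquad T=\nabla t,\qquad \nu=\nabla x .$$
By (2), $Y$ and $T$ span the tangent plane $\mathcal N$ of the fibre, and $\mathcal N^\perp=\mathcal N\oplus\langle\nu\rangle$. If $J$ is the $2\times2$ matrix of the components of $Y$ and $T$, then
$$\det(g^{ab})=\pm g^{xx}(\det J)^2 .$$
This determinant and its reciprocal are both polynomial in $s$. Hence $g^{xx}$ and $\det J$ are nonzero constants on each fibre. In particular, the coframe dual to $Y,T$ is polynomial.

**Lemma 5.** *The fields $Y$ and $T$ commute and are parallel along the fibres, and $\operatorname{div}k=0$.*

*Proof.* Write $[Y,T]=2(bY-aT)$, where $a,b$ are polynomial in $s$. Since $Y$ and $T$ are null and mutually orthogonal gradients,
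$$\nabla_YY=\nabla_TT=0,\qquad \nabla_YT=-\nabla_TY=bY-aT .$$
For $k=\eta Y+\tau T$ and $\theta=\eta a+\tau b$, this gives $\nabla_kk=0$ and $\nabla_Tk=\theta T-bk$. Also
$$\langle\nabla_\nu k,\nu\rangle=-\langle k,\nabla_\nu\nu\rangle=-\tfrac12k(g^{xx})=0 .$$
The self-adjoint operator $\nabla k$ therefore preserves the flag
$$\langle k\rangle\subset\mathcal N\subset\mathcal N^\perp\subset k^\perp,$$
and its eigenvalues are $0,\theta,0,\theta,0$. So $\operatorname{div}k=2\theta$ and $\operatorname{tr}(\nabla k)^2=2\theta^2$.

Bochner's formula for the null gradient $k$ reads
$$k(\operatorname{div}k)+\operatorname{tr}(\nabla k)^2+\mathrm{Ric}(k,k)=0 .$$
Here $\mathrm{Ric}(k,k)=\Lambda\langle k,k\rangle=0$, so $k\theta=-\theta^2$ for all $\eta,\tau$. Thus, for some function $c$,
$$Ya=-a^2,\qquad Tb=-b^2,\qquad Yb=-ab+c,\qquad Ta=-ab-c .$$
Applying $[Y,T]=2(bY-aT)$ to $a$ and to $b$ gives
$$-3ac-Yc=2ac,\qquad -3bc-Tc=2bc .$$
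So $Yc=-5ac$ and $Tc=-5bc$. Applying the same relation to $c$ gives $-10c^2=0$.

On each fibre we now have $da=-a\alpha$ and $db=-b\alpha$, where $\alpha$ is the polynomial one-form with $\alpha(Y)=a$ and $\alpha(T)=b$. If $a\alpha\ne0$, its degree is at least that of $a$, while $da$ has smaller degree. Hence $a\alpha=0$, and so $a^2=0$. In the same way $b=0$. ∎

The coframe dual to $Y,T$ is therefore closed. So each fibre carries polynomials $P,Q$ with $Y=\partial_P$ and $T=\partial_Q$.

**Lemma 6.** *If a polynomial $\psi$ on a fibre satisfies $k\psi=-\mu\psi$ with a constant $\mu\neq0$, then $\psi=0$.*

*Proof.* The polynomials $P,Q$ have nonzero Jacobian, so they are algebraically independent. Three polynomials in two variables are algebraically dependent, so there is a nontrivial relation
$$\sum_j\Pi_j(P,Q)\,\psi^j=0 .$$
The derivation $k=\eta\partial_P+\tau\partial_Q$ is locally nilpotent on $\mathbb C[P,Q]$. Hence the $j$-th term lies in the generalized eigenspace of $k$ with eigenvalue $-j\mu$. These eigenvalues are distinct, so every term vanishes. Some $\Pi_j$ is nonzero, and therefore $\psi=0$. ∎

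Let $h$ be a formal solution of $Eh=0$ whose coefficients are polynomial in $s$. The series $Av_\lambda$ is of this kind. Take the polynomial frame of $\ker k$
$$e_1=k,\qquad e_2=T,\qquad e_3=\nu,\qquad e_4=\partial_t-(\tau/\eta)\,\partial_y .$$
By Lemma 5, $\nabla_ke_1=\nabla_ke_2=0$. The products $\langle e_3,\nu\rangle$, $\langle e_i,Y\rangle$ and $\langle e_i,T\rangle$ are constant on the fibre. Hence $\nabla_ke_3\in\mathcal N$ and $\nabla_ke_4\in\mathcal N^\perp$. Thus each $\nabla_ke_i$ is a combination of the preceding vectors of the frame.

We show by induction on $i+j$ that $\psi=h_0(e_i,e_j)$ vanishes. Once the earlier components are zero, (4) reduces to
$$2k\psi+\kappa^2g^{xx}\psi=0 .$$
Since $\kappa^2g^{xx}$ is a nonzero constant on the fibre, Lemma 6 gives $\psi=0$.

So $h_0$ vanishes on $\ker k$. The covector $\xi$ in (5) and the Christoffel symbols are polynomial in $s$. Subtracting $\lambda^{d-2}\mathcal L_{e^\Phi\xi}\,g$ therefore keeps the coefficients polynomial, and the step can be repeated. It follows that $Av_\lambda$ is pure gauge.

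By Lemmas 3 and 4, the path is trivial over $W_3$. Together with part (a) and Proposition 2, this proves Proposition 1(b). ∎

## 4. Metrizability of four-dimensional connections

The connection of [1] contains potentials that are not differential functions of $u$, so we treat it directly. In the next statement and its proof we use the coordinates $(x^1,x^2,x^3,x^4)=(x,y,z,t)$ and the notation of [1].

**Proposition 3.** *The Ricci-flat connection of [1] is locally metrizable, in any signature, only if $u$ is locally constant.*

*Proof.* All coefficients $\Gamma^i_{4j}$ of this connection vanish, so $\partial_t$ is parallel. A parallel field of a Levi-Civita connection is a Killing field. Hence, if the connection is metrizable, all its coefficients are independent of $t$. This applies in particular to
$$H_{11}=-\Gamma^2_{12},\qquad H_{21}=\Gamma^4_{12},\qquad H_{31}=\Gamma^4_{22}.$$
Two of the conditions of Ricci-flatness are $\partial_yH_{11}=\partial_tH_{21}$ and $\partial_zH_{11}=\partial_tH_{31}$. Therefore $H_{11}=-u/2$ is locally constant. ∎

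Choosing another connection does not help. In the following statement, the metric is not assumed to be a differential function of $u$.

**Proposition 4.** *Let $n\le4$. Let $\Gamma[u]$ be torsion-free connections whose coefficients are smooth functions of $s$ and of a finite jet of $u$. Suppose that $\Gamma[u]$ is Ricci-flat and locally metrizable for every solution of (1).*

*Then the space of pairs (infinite jet of a solution, $s$) in the domain of $\Gamma$ contains an open dense set $\mathcal R$ with the following property. Along every path of solutions that stays in $\mathcal R$, the family $\Gamma[u]$ is trivial, with affine equivalences in place of isometries.*

*Proof.* As in the classical metrizability conditions [11], let $K$ be the space of symmetric forms annihilated by the curvature endomorphisms and all their covariant derivatives. Its dimension is upper semicontinuous, and so is locally constant on an open dense set $\mathcal R$.

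Locally on $\mathcal R$, finitely many of the conditions define $K$. So $K$ has a basis $G_\alpha$ depending smoothly on $s$ and on a finite jet. Differentiating the defining conditions shows that $\nabla$ preserves $K$, and by definition the curvature annihilates $K$. Therefore, on all solutions,
$$\nabla G_\alpha=\omega_\alpha^\beta G_\beta,\qquad d\omega=\omega\wedge\omega, \tag{6}$$
where $\omega$ is a matrix of one-forms that also depends on a finite jet.

Metrizability provides a nondegenerate element of $K$. Solving $dw+w\omega=0$ with this initial value gives a parallel metric $g=w^\alpha G_\alpha$. It is Ricci-flat, and along a path of solutions it depends smoothly on $\varepsilon$.

Let $\delta$ denote the variation in the direction $v_\lambda$. By Lemma 1, the linearizations of (6) hold for $v_\lambda$. We seek a formal series $\delta w$ for which
$$\Xi=d(\delta w)+\delta w\,\omega+w\,\delta\omega$$
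vanishes. The equation $\Xi_y=0$ can be solved term by term, because $\partial_y$ acts with the invertible leading term $\lambda^2\eta$. The linearization of the second identity in (6) gives $d\Xi=\Xi\wedge\omega$. Hence every other component satisfies $\partial_y\Xi_a=-\Xi_a\omega_y$. Comparing leading terms gives $\Xi=0$.

Put $h=\delta w^\alpha G_\alpha+w^\alpha\delta G_\alpha$. By the linearization of the first identity in (6), the pair $(\delta\Gamma,h)$ satisfies the linearization of $\nabla g=0$. So $\delta\Gamma$ is the variation of the Levi-Civita connection produced by $h$. Lemma 1, applied to the Ricci tensor of $\Gamma[u]$, now gives $Eh=0$ with $\Lambda=0$.

For $n\le4$, condition (2) is impossible, so $W_1\cup W_2$ is dense. There $h$ is pure gauge for generic $(\eta,\tau)$ by Lemma 2, and hence so is $\delta\Gamma$. Lemmas 3 and 4, with $\gamma=\Gamma$, complete the proof. ∎

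## References

[1] Dryuma V., Four-dimensional Ricci-flat space defined by the KP equation, *Bul. Acad. Ştiinţe Repub. Mold. Mat.*, 2008, No. 3, 108–111.

[2] Dryuma V., Multidimensional the Ricci-flat spaces defined by nonlinear equations, arXiv:0911.2799, 2009.

[3] Patterson E.M. and Walker A.G., Riemann extensions, *Quart. J. Math. Oxford*, 1952, V. 3, 19–28.

[4] Brinkmann H.W., Einstein spaces which are mapped conformally on each other, *Math. Ann.*, 1925, V. 94, 119–145.

[5] Dunajski M., Mason L.J. and Tod P., Einstein–Weyl geometry, the dKP equation and twistor theory, *J. Geom. Phys.*, 2001, V. 37, 63–93.

[6] Mason L.J. and Woodhouse N.M.J., *Integrability, Self-Duality, and Twistor Theory*, Oxford University Press, 1996.

[7] Isaacson R.A., Gravitational radiation in the limit of high frequency. I, *Phys. Rev.*, 1968, V. 166, 1263–1271.

[8] Choquet-Bruhat Y., Construction de solutions radiatives approchées des équations d'Einstein, *Comm. Math. Phys.*, 1969, V. 12, 16–35.

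[9] Nomizu K., On local and global existence of Killing vector fields, *Ann. of Math.*, 1960, V. 72, 105–120.

[10] Plebański J.F. and Robinson I., Left-degenerate vacuum metrics, *Phys. Rev. Lett.*, 1976, V. 37, 493–495.

[11] Eisenhart L.P. and Veblen O., The Riemann geometry and its generalization, *Proc. Nat. Acad. Sci. USA*, 1922, V. 8, 19–23.
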